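\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.5em,font=small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\setlist{itemsep=0em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bZ{\mathbb Z}
\newcommand\bR{\mathbb R}
\newcommand\abs[1]{\lvert#1\rvert}

\title{Maximal number of compositions of two polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the largest number of relative positions in which two
polyominoes of area $n$ can touch without overlapping is
$n^2\,2^{-\Theta(\sqrt{\log n})}$. This closes the gap left by Asinowski,
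Barequet, Ben-Shachar, Osegueda and Rote, whose upper bound is quadratic; we
also improve their lower bound. Our results extend to unequal areas, to the
triangular and honeycomb lattices, and to Minkowski sums of plane curves of
finite length. The upper bound rests on a winding number argument, which shows
that the set of touching positions has holes at many scales.
\end{abstract}

\section{Introduction}\label{intro}

An \emph{animal} on the square lattice, or \emph{polyomino}, is a nonempty
finite connected subset of $\bZ^2$. Its \emph{area} is its number of vertices.
A \emph{composition} of two animals $P$ and $Q$ is a vector $z\in\bZ^2$ such
that $P$ and the translate $Q+z$ are disjoint, while their union is an animal.

Call \emph{neighbour} of a set $X\subseteq\bZ^2$ a vertex outside $X$ that is
adjacent to a vertex of $X$, and let $\partial X$ be the set of neighbours.
The animals $P$ and $Q+z$ overlap exactly when $z$ lies in
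$P-Q=\{p-q:p\in P,\ q\in Q\}$. The compositions of $P$ and $Q$ are therefore
the neighbours of $P-Q$ (Figure~\ref{figure:composition}). Since $-Q$ is again
an animal, the maximal number of compositions of two animals of areas $m$ and
$n$ is:
\[M(m,n)=\max_{\abs P=m,\ \abs Q=n}\abs{\partial(P+Q)}.\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.5]
\draw[thick] (0,1) -- (0,0) -- (1,0);
\foreach \p in {(0,0),(1,0),(0,1)} \fill \p circle (.18);
\node at (.5,-2.2) {$P$};
\begin{scope}[xshift=4cm]
\draw[thick] (0,0) -- (1,0);
\foreach \p in {(0,0),(1,0)} \fill \p circle (.18);
\node at (.5,-2.2) {$Q$};
\end{scope}
\begin{scope}[xshift=11cm]
\draw[help lines] (-2.4,-1.4) grid (2.4,2.4);
\foreach \p in {(-1,0),(0,0),(1,0),(-1,1),(0,1)} \fill \p circle (.18);
\foreach \p in {(-2,0),(-2,1),(2,0),(1,1),(-1,-1),(0,-1),(1,-1),(-1,2),(0,2)}
\draw[fill=white] \p circle (.18);
\node at (0,-2.2) {$P-Q$};
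\end{scope}
\end{tikzpicture}
\caption{Two animals with nine compositions, shown in white.}
\label{figure:composition}
\end{figure}

Compositions are a basic tool in the asymptotic enumeration of animals.
Klarner \cite{klarner} needs one composition for each pair of animals to prove
that the growth constant exists. Madras \cite{madras} uses many of them to
bound the number of animals from above, and Bui \cite{bui} uses an upper bound
on their number to bound it from below.

A composition is determined by a vertex of each animal and the direction of
the edge that joins them, so that:
\begin{equation}\label{introtrivial}
M(m,n)\leq4mn.
\end{equation}
In dimension three and higher, the order $mn$ is reached by two perpendicular
bars. In the plane, such bars cross each other in almost all the relevant
positions, and it is already difficult to find a superlinear number of
compositions. The extremal problem was studied by Asinowski, Barequet,
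Ben-Shachar, Osegueda and Rote \cite{asinowski}. With a recursive
construction, they found animals of area at most $n$ whose number of
compositions is at least:
\begin{equation}\label{introknown}
n^2\,2^{-8\sqrt{\log n}}.
\end{equation}
Here and below, logarithms are in base~2. Their upper bound is quadratic. This
left open whether the subpolynomial loss in \eqref{introknown} is necessary;
as far as we know, it was not even known whether $M(n,n)=o(n^2)$.

\bigskip

We show here that the loss is necessary. For all $2\leq m\leq n$, we obtain:
\begin{equation}\label{introresult}
c\,\frac{mn}{\log m}\,2^{-\sqrt{2\log m}}\leq M(m,n)\leq
C\,mn\,2^{-c\sqrt{\log m}},
\end{equation}
where $c$ and $C$ denote, throughout the paper, positive absolute constants
whose values may change from one formula to the next. In particular:
\[M(n,n)=n^2\,2^{-\Theta(\sqrt{\log n})}.\]
The lower bound in \eqref{introresult} replaces the constant 8 of
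\eqref{introknown} by $\sqrt2+o(1)$. We do not determine the best constant in
the exponent.

The upper bound comes from a topological fact: the sum of two plane curves has
interior points, unless the curves lie in parallel lines \cite{banakh,wu}. A
quantitative form of this fact shows that, near a typical neighbour of $P+Q$
and at each scale, there is a region covered by $P+Q$, and hence free of
neighbours. Sets with holes at a positive fraction of the scales are small;
this is the principle of \emph{mean porosity} of Koskela and Rohde
\cite{koskela}. If there are $n^2/K$ neighbours, we lose a constant factor
each time the scale is multiplied by a fixed power of $K$. This forces
$(\log K)^2$ to be at least of order $\log n$.

The main difficulty is that our holes may be very thin. Thin holes pointing in
many directions can overlap heavily, and the usual covering lemmas then fail.
We get around this by passing to a subset of the neighbours for which four
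directions suffice at each scale.

\bigskip

Section~\ref{section:walks} contains the lemmas on sums of lattice walks that
we need. Section~\ref{section:designs} describes the animals that give the
lower bound. We prove \eqref{introresult} in Section~\ref{section:results},
and deduce its analogue for plane curves in Section~\ref{section:curves}. Two
variants of the problem are treated in Section~\ref{section:examples}.

\section{Sums of walks}\label{section:walks}

\subsection{Basics}

\begin{definition}
A \emph{walk} of size $N$ is a sequence $p(0),\dotsc,p(N-1)$ of vertices of
$\bZ^2$ in which consecutive terms are equal or adjacent; it has $N-1$
\emph{steps}. Its \emph{range} is the set of its terms, and its \emph{chord}
is the vector $p(N-1)-p(0)$. We denote by $M^*(N)$ the maximum of
$\abs{\partial(P+Q)}$ when $P$ and $Q$ are ranges of walks of size~$N$.
\end{definition}

\begin{lemma}\label{lemma:reduction}
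If $m\leq n$, we have:
\[M(m,n)\leq\frac{2n}m\,M^*(2m).\]
\end{lemma}

\begin{proof}
By going around a spanning tree, one sees that an animal $P$ of area $m$ is
the range of a walk of size $2m$. Likewise, an animal $Q$ of area $n$ is the
range of a walk of size $2n$. It is thus the union of
$\lceil n/m\rceil\leq2n/m$ ranges $Q_i$ of walks of size $2m$. Every neighbour
of $P+Q$ is a neighbour of one of the sets $P+Q_i$.
\end{proof}

\subsection{Cells covered by a sum}

\begin{definition}
Let $\rho$ be a positive integer. A \emph{cell} of side $\rho$ is a set of the
form $\rho x+\{0,\dotsc,\rho-1\}^2$, with $x\in\bZ^2$. The \emph{square} of
this cell is the subset $\rho x+[0,\rho]^2$ of $\bR^2$. Both have area
$\rho^2$.
\end{definition}

The next lemma is our quantitative substitute for the results of
\cite{banakh,wu}.

\begin{lemma}\label{lemma:hole}
Consider two walks with at most $\ell$ steps each, with chords $u$ and $v$,
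and let $\rho\leq\ell$. The cells of side $\rho$ that are contained in the sum
of their ranges have total area at least:
\[\abs{\det(u,v)}-45\rho\ell.\]
\end{lemma}

\begin{proof}
We may assume that $\det(u,v)\neq0$. Interpolate the walks linearly to get
curves $\gamma,\gamma'\colon[0,1]\to\bR^2$, and extend them to $\bR$ by
$\gamma(s+1)=\gamma(s)+u$ and $\gamma'(t+1)=\gamma'(t)+v$. Set:
\[F(s,t)=\gamma(s)+\gamma'(t).\]
The restriction of $F$ to the boundary of $[0,1]^2$ is a closed curve $\Gamma$
of length at most $4\ell$. Let $\Omega$ be the set of points outside $\Gamma$
around which $\Gamma$ has nonzero winding number. It is contained in
$F([0,1]^2)$.

We first bound the area of $\Omega$. Let $\Lambda=\bZ u+\bZ v$, and let $z$ be
a point outside the null set $\Gamma+\Lambda$. The map $F$ stays at a bounded
distance from the invertible linear map $(s,t)\mapsto su+tv$. If $R$ is a
large integer, the linear homotopy between these two maps therefore avoids $z$
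on the boundary of $[-R,R]^2$, and the image of this boundary by $F$ has
winding number $\pm1$ around $z$. This number is the sum of the winding
numbers of the curves $\Gamma+iu+jv$, for $-R\leq i,j<R$. Hence $z$ is in
$\Omega+\Lambda$. Since its translates by $\Lambda$ cover almost all of the
plane, $\Omega$ has area at least $\abs{\det(u,v)}$.

Next, cut $\Gamma$ into at most $5\ell/\rho$ parts of length at most $\rho$.
Each part meets the squares of at most 9 cells, so the squares that meet
$\Gamma$ have total area at most $45\rho\ell$. Any other square that meets
$\Omega$ is contained in $\Omega$, and thus in $F([0,1]^2)$.

Finally, a vertex of $\bZ^2$ in $F([0,1]^2)$ belongs to the sum of a step of
$\gamma$ and a step of $\gamma'$. Such a sum is a unit square, an
axis-parallel segment or a point, and each of its lattice points is a sum of
endpoints of the two steps. The vertex is therefore in the sum of the ranges.
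\end{proof}

\subsection{Neighbours marked with two times}\label{subsection:marked}

Let $p$ and $q$ be two walks of size $N$, with ranges $P$ and $Q$. For each
neighbour $z$ of $P+Q$, we fix two times $s(z)$ and $t(z)$ such that $z$ is
adjacent to $p(s(z))+q(t(z))$. If $A$ and $B$ are sets of times, we write:
\[E(A,B)=\bigl\{z\in\partial(P+Q):s(z)\in A,\ t(z)\in B\bigr\}.\]
This set has at most $4\abs A\abs B$ elements. We begin with a density
increment argument of a standard kind.

\begin{definition}
A \emph{core} is a set $E=E(A,B)$, where the nonempty sets $A$ and $B$
maximize the ratio $\abs{E(A,B)}/(\abs A\abs B)^{3/4}$.
\end{definition}

\begin{lemma}\label{lemma:core}
If $P+Q$ has $\eta N^2$ neighbours, every core $E$ satisfies
$\abs E\geq\eta^4N^2/64$.
\end{lemma}

\begin{proof}
Let $x=\abs A\abs B/N^2$. Comparing $A$ and $B$ with the set of all times, we
get:
\[\eta x^{3/4}N^2\leq\abs E\leq4xN^2.\]
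It follows that $x^{1/4}\geq\eta/4$, and then that
$\abs E\geq\eta(\eta/4)^3N^2$.
\end{proof}

A \emph{direction} is an element of the circle $\bR/\pi\bZ$. We say that a
direction lies \emph{between} $\varphi$ and $\psi$ if it belongs to a shortest
closed interval of the circle joining them. The point of a core is that a few
directions lie between most of the pairs that it selects.

\begin{lemma}\label{lemma:directions}
Let $E=E(A,B)$ be a core. Assign a direction $\varphi(s)$ to each $s\in A$ and
a direction $\psi(t)$ to each $t\in B$. There is a set $\Theta$ of at most
four directions such that, for at least half of the elements $z$ of $E$, some
direction of $\Theta$ lies between $\varphi(s(z))$ and $\psi(t(z))$.
\end{lemma}

\begin{proof}
Define a probability measure on the directions by:
\[\mu(I)=\frac12\biggl(\frac{\abs{\varphi^{-1}(I)}}{\abs A}
+\frac{\abs{\psi^{-1}(I)}}{\abs B}\biggr).\]
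Identify the circle with $[0,\pi)$, and let $\Theta$ consist of $0$ and the
three quartiles of $\mu$. The complement of $\Theta$ is a union of at most
four open intervals $I$, each with $\mu(I)\leq1/4$. The definition of a core
and the inequality of arithmetic and geometric means give:
\[\bigl\lvert E\bigl(\varphi^{-1}(I),\psi^{-1}(I)\bigr)\bigr\rvert
\leq\biggl(\frac{\abs{\varphi^{-1}(I)}\,\abs{\psi^{-1}(I)}}{\abs A\abs B}
\biggr)^{3/4}\abs E\leq\mu(I)^{3/2}\abs E\leq\frac{\abs E}8.\]
If no direction of $\Theta$ lies between $\varphi(s(z))$ and $\psi(t(z))$,
these two directions belong to the same interval $I$. This happens for at most
$\abs E/2$ elements $z$.
\end{proof}

\section{Animals with many compositions}\label{section:designs}

\subsection{Definitions}

As in \cite{asinowski}, our animals are built by repeatedly attaching copies
of smaller animals. We arrange the copies along a line, alternately horizontal
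and vertical, and roughly halve their number from one stage to the next. In
this section, intervals are intervals of integers.

\begin{definition}
A \emph{design} of width $W$ and height $H$ is a triple $(P,Q,E)$ such that:
\begin{enumerate}
\item $P$ and $Q$ are animals containing the origin and contained in
$[0,W)\times[0,H)$;
\item $E$ is a set of neighbours of $P+Q$ contained in $[W,2W)\times[H,2H)$.
\end{enumerate}
Its \emph{area} is $\max(\abs P,\abs Q)$ and its \emph{value} is $\abs E$.
\end{definition}

Exchanging the two coordinates turns a design into another one, with the same
area and value. For any $H\geq2$, the following sets form a design of width~2,
height $H$, area $H+1$ and value $H-1$:
\begin{align}\label{eq:base}
Q&=\{0\}\times[0,H);&P&=Q\cup\{(1,H-1)\};&E&=\{2\}\times[H,2H-2].
\end{align}

\subsection{Repeating a design}

\begin{lemma}\label{lemma:repeat}
Let $(P,Q,E)$ be a design of width $W$ and height $H$, and let $\tau$ be the
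vector $(2W,0)$. Let $A$ and $B$ be nonempty finite sets of integers, and let
$I$ and $J$ be finite subsets of $\bZ\times\{0\}$. Define:
\begin{align*}
P'&=(P+A\tau)\cup I;&Q'&=(Q+B\tau)\cup J;&E'&=E+(A+B)\tau.
\end{align*}
Then $E'$ consists of $\abs E\,\abs{A+B}$ neighbours of $P'+Q'$.
\end{lemma}

\begin{proof}
All vertices of $P'$ and $Q'$ have ordinate less than $H$. So does any element
of $P'+Q'$ with a summand in $I$ or $J$, and such an element is not in $E'$.
The remaining sums form the set $P+Q+(A+B)\tau$.

Now, $P+Q$ and $E$ are disjoint subsets of the strip $[0,2W)\times\bZ$, and
the translates of this strip by the multiples of $\tau$ are pairwise disjoint.
Therefore, $E'$ has the stated cardinality and does not meet $P'+Q'$. Each of
its elements is adjacent to the corresponding translate of $P+Q$.
\end{proof}

\begin{lemma}\label{lemma:step}
Assume that there is a design of width $W$, height $H$, area $a$ and value
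$e$. For any integer $\lambda\geq2$, there is a design of width $H$, height
$2\lambda^2W$, area at most $\lambda a+2\lambda^2W$ and value
$\lambda(\lambda-1)e$.
\end{lemma}

\begin{proof}
Let $W'=2\lambda^2W$. We apply Lemma~\ref{lemma:repeat} with
$I=J=[0,W')\times\{0\}$ and:
\begin{align*}
A&=[\lambda^2-\lambda,\lambda^2);&
B&=\{\lambda,2\lambda,\dotsc,(\lambda-1)\lambda\}
\end{align*}
(see Figure~\ref{figure:step}). Each copy of $P$ or $Q$ meets the segment $I$.
Thus, $P'$ and $Q'$ are animals containing the origin, contained in
$[0,W')\times[0,H)$, with area at most $\lambda a+W'$. Moreover, $A+B$ is the
interval $[\lambda^2,2\lambda^2-\lambda)$, so that $E'$ has
$\lambda(\lambda-1)e$ elements and lies in $[W',2W')\times[H,2H)$. It remains
to exchange the coordinates.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1,yscale=.8]
\draw[very thick] (0,0) -- (9,0);
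\foreach \x in {6,7,8}
{\draw[fill=black!10] (\x,0) rectangle ++(.5,1); \node at (\x+.25,.5) {$P$};}
\node at (-.6,.3) {$P'$};
\begin{scope}[yshift=-1.6cm]
\draw[very thick] (0,0) -- (9,0);
\foreach \x in {3,6}
{\draw[fill=black!10] (\x,0) rectangle ++(.5,1); \node at (\x+.25,.5) {$Q$};}
\node at (-.6,.3) {$Q'$};
\end{scope}
\end{tikzpicture}
\caption{The animals of Lemma~\ref{lemma:step} for $\lambda=3$, before the
coordinates are exchanged. The six pairs of copies have their sums in six
different strips.}\label{figure:step}
\end{figure}

\begin{proposition}\label{proposition:design}
Write an integer $T\geq1$ as $T=r(r+1)/2+j$, with $r\geq1$ and $0\leq j\leq
r$, and set $\sigma(T)=(r+2)2^{T+r+3}$. There is a design whose area and width
are at most $\sigma(T)$, and whose value is at least:
\[\frac{\sigma(T)^2}{(r+2)^2\,2^{r+8}}.\]
\end{proposition}

\begin{proof}
Let $\lambda_1,\dotsc,\lambda_k$ be the sequence $2^r,2^{r-1},\dotsc,2$, in
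which the term $2^j$ is written twice if $j\geq1$. Set
$\Pi_i=\lambda_1\dotsm\lambda_i$. We have $k\leq r+1$ and $\Pi_k=2^T$.

We start from the design \eqref{eq:base} of width $W_0=2$ and height
$W_1=2^{r+2}$, and apply Lemma~\ref{lemma:step} with
$\lambda_1,\dotsc,\lambda_k$ in turn. After $i$ stages, the width is $W_i$ and
the height is $W_{i+1}=2\lambda_i^2W_{i-1}$. The numbers
$\omega_i=W_{i+1}/\Pi_i$ satisfy:
\begin{align*}
\omega_0&=\omega_1=2^{r+2};&
\omega_i&=\frac{2\lambda_i}{\lambda_{i-1}}\,\omega_{i-2}\quad(i\geq2).
\end{align*}
The factor $2\lambda_i/\lambda_{i-1}$ is~1, except for at most one index where
it is~2. Hence $\omega_i\leq2^{r+3}$ for all $i$, which gives the bound on the
width $W_k$.

If $a_i$ is the area after $i$ stages, we have $a_0\leq2^{r+3}$ and
$a_i/\Pi_i\leq a_{i-1}/\Pi_{i-1}+\omega_i$, whence $a_k\leq\sigma(T)$.
Finally, as $\prod_{i\geq1}(1-2^{-i})>1/4$, the value of the last design is:
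\[(2^{r+2}-1)\,4^T\prod_{i=1}^k\Bigl(1-\frac1{\lambda_i}\Bigr)
\geq2^{r-2}\,4^T=\frac{\sigma(T)^2}{(r+2)^2\,2^{r+8}}.\qedhere\]
\end{proof}

\section{Maximal number of compositions}\label{section:results}

\subsection{Notations and results}

\begin{theorem}\label{theorem:main}
For every $N\geq1$, we have:
\begin{equation}\label{eq:walks}
M^*(N)\leq46\,N^2\,2^{-\sqrt{\log N}/2300}.
\end{equation}
For all $2\leq m\leq n$, the maximal number of compositions satisfies:
\begin{align}
M(m,n)&\leq368\,mn\,2^{-\sqrt{\log m}/2300};\label{eq:upper}\\
M(m,n)&\geq c\,\frac{mn}{\log m}\,2^{-\sqrt{2\log m}}.\label{eq:lower}
\end{align}
\end{theorem}

The numerical constants have not been optimized. Most of the work lies in
\eqref{eq:walks}. To prove it, we fix two walks $p$ and $q$ of size $N$
starting at the origin, with ranges $P$ and $Q$, and a core $E$ as in
Section~\ref{subsection:marked}. The set $E$ is nonempty, has at most $4N^2$
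elements, and lies in the box $(-2N,2N)^2$. We set:
\begin{align}\label{eq:parameters}
L&=\biggl\lceil\frac{4\cdot10^4N^2}{\abs E}\biggr\rceil;&
k&=\biggl\lfloor\frac{\log N}{4\log L}\biggr\rfloor.
\end{align}
Note that $L\geq10^4$. For $0\leq j\leq k$, a cell of side $L^{4j}$ is said to
be of \emph{level}~$j$. The \emph{children} of a cell of level $j+1$ are the
cells of level $j$ that it contains. A cell is \emph{empty} if it contains no
element of $E$. In particular, any cell contained in $P+Q$ is empty.

In the next two subsections, we fix a level $j<k$ and write:
\begin{align*}
\rho&=L^{4j};&r&=L^3\rho.
\end{align*}
The cells of level $j+1$ thus have side $Lr\leq N$.

\subsection{Cutting the walks into arcs}

We cut $p$ into consecutive walks, called \emph{arcs}, each starting where the
previous one ends. An arc stops as soon as it reaches distance $r$ from its
starting point in the maximum norm, or has $Lr$ steps, or reaches the end of
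$p$. It is \emph{proper} if its chord has maximum norm $r$. We assign each
time to one arc containing it, and do the same for $q$.

Apart from the last one, every arc has at least $r$ steps, and every improper
arc has $Lr$ steps. Each walk therefore has at most $2N/r$ arcs, at most
$2N/(Lr)$ of which are improper.

\begin{definition}
A \emph{secant} of an arc is a difference of two of its vertices. The
\emph{spread} of a pair of arcs $(\gamma,\gamma')$ is the maximum of
$\abs{\det(u,v)}$, where $u$ is a secant of $\gamma$ and $v$ is a secant of
$\gamma'$.
\end{definition}

All secants have Euclidean length at most $2\sqrt2\,r\leq3r$, and all spreads
are at most $8r^2$.

\begin{lemma}\label{lemma:thin}
Let $(\gamma,\gamma')$ be a pair of proper arcs with spread $\Delta$. Let $e$
be a unit vector whose direction lies between the directions of their chords.
Every secant $u$ of either arc satisfies:
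\[\abs{\det(u,e)}\leq4\Delta/r.\]
\end{lemma}

\begin{proof}
By symmetry, assume that $u$ is a secant of $\gamma$. Let $f$ be a unit vector
parallel to the chord of $\gamma'$. Both chords have length at least $r$, so
that $\abs{\det(u,f)}\leq\Delta/r$, and the angle between their directions has
sine at most $\Delta/r^2$. The angle $\alpha\in[0,\pi/2]$ between the
directions of $e$ and $f$ is no larger. Decomposing $e$ along $f$ and its
orthogonal, we find:
\[\abs{\det(u,e)}\leq\abs{\det(u,f)}+3r\sin\alpha\leq4\Delta/r.\qedhere\]
\end{proof}

Each $z\in E$ has a pair of arcs, namely the arc of $p$ assigned to $s(z)$ and
the arc of $q$ assigned to $t(z)$. We denote its spread by $\Delta(z)$.

\begin{definition}
An element $z$ of $E$ is \emph{exceptional} if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item one of its arcs is improper;
\item both are proper, and $\Delta(z)<r^2/L$;
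\item one of its coordinates is within $80r$ of a multiple of $Lr$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:exceptional}
At most $\abs E/4$ elements of $E$ are exceptional.
\end{lemma}

\begin{proof}
We count the three cases separately.

(a) At most $8N^2/(Lr^2)$ pairs of arcs contain an improper arc. The elements
of $E$ with a given pair of arcs are within $2r+1$, in the maximum norm, of
the sum of the two starting points. There are at most $49r^2$ of them, for a
total of at most $392N^2/L$.

(b) Fix a pair of proper arcs with spread less than $r^2/L$. Two elements of
$E$ with this pair differ by the sum of a secant of each arc and two unit
vectors. By Lemma~\ref{lemma:thin}, all these elements lie in a rectangle with
half-sides $6r+2$ and $8r/L+2$. The unit squares centred on them have disjoint
interiors and lie in a rectangle with half-sides $6r+3$ and $8r/L+3$. Since
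$r\geq L$, their number is at most $4\cdot9r\cdot11r/L$. There are at most
$4N^2/r^2$ pairs of arcs, for a total of at most $1584N^2/L$.

(c) At most $4N/(Lr)+2\leq6N/(Lr)$ multiples of $Lr$ are within $80r$ of the
interval $(-2N,2N)$. Each accounts for at most $161r$ values of a coordinate.
The total is at most $2\cdot4N\cdot161r\cdot6N/(Lr)=7728N^2/L$.

The sum of these bounds is less than $10^4N^2/L$, which is at most $\abs E/4$
by \eqref{eq:parameters}.
\end{proof}

\subsection{Empty cells}

Let $\varphi(s)$ be the direction of the chord of the arc of $p$ assigned to
the time $s$ if this arc is proper, and $0$ otherwise. Define $\psi(t)$ in the
same way from $q$. Lemma~\ref{lemma:directions} provides a set $\Theta$ of at
most four directions, which depends on the level $j$.

\begin{definition}
An element $z$ of $E$ is \emph{good at level $j$} if it is not exceptional and
some direction of $\Theta$ lies between $\varphi(s(z))$ and $\psi(t(z))$. We
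fix such a direction and call it $\theta(z)$. A cell of level $j$ is
\emph{good} if it contains an element that is good at level $j$.
\end{definition}

By Lemmas \ref{lemma:directions} and \ref{lemma:exceptional}, at least a
quarter of the elements of $E$ are good at level $j$.

\begin{lemma}\label{lemma:porous}
Let $\kappa=1/20000$. In any cell of level $j+1$, the number of empty children
is at least $\kappa$ times the number of good children.
\end{lemma}

\begin{proof}
Let $K$ be a cell of level $j+1$, and let $z\in K$ be good at level $j$. Let
$R_z$ be the closed rectangle centred at $z$, with half-side $7r$ in the
direction $\theta(z)$ and half-side $9\Delta(z)/r$ in the orthogonal
direction. Its area is $252\Delta(z)$. Its points are within $79r$ of $z$; as
$z$ is not exceptional, $R_z$ is contained in the square of $K$.

Let $S_z\subseteq P+Q$ be the sum of the ranges of the two arcs of $z$. By
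Lemma~\ref{lemma:thin}, the set $S_z\cup\{z\}$ lies in the rectangle with the
same centre and axes as $R_z$, and with half-sides $6r+1$ and
$8\Delta(z)/r+1$. Both $r$ and $\Delta(z)/r$ are at least $r/L\geq3\rho$.
Therefore, $R_z$ contains the square of every cell of level $j$ that meets
$S_z\cup\{z\}$.

Choose two secants that achieve the spread $\Delta(z)$. Up to sign, they are
the chords of two portions of the arcs of $z$, with at most $Lr$ steps each.
Lemma~\ref{lemma:hole} shows that the cells of level $j$ contained in $S_z$
have total area at least:
\[\Delta(z)-45\rho Lr=\Delta(z)-45r^2/L^2\geq\Delta(z)/2.\]
These cells are empty children of $K$. Their squares thus fill a fraction at
least $1/504$ of $R_z$.

We finish with Vitali's covering argument. Fix $\theta\in\Theta$, and consider
the rectangles $R_z$, for the good elements $z$ of $K$ with
$\theta(z)=\theta$. They have parallel sides, and the same half-side in the
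direction $\theta$. Go through them by decreasing area, and keep each one that
is disjoint from all those kept before it. Every rectangle then meets a kept
rectangle that is at least as large, and lies in the image of that rectangle
by the dilation of ratio~3 about its centre. The area of their union is thus
at most 9 times the total area of the kept rectangles. As these are disjoint,
it is at most $9\cdot504$ times the total area of the empty children of $K$.

The square of every good child lies in one of the rectangles $R_z$. Summing
over $\theta$ gives the lemma, since $4\cdot9\cdot504<20000$.
\end{proof}

\subsection{Combining the levels}

\begin{lemma}\label{lemma:decay}
The core $E$ satisfies:
\[(1+\kappa)^{k/4}\abs E\leq36N^2.\]
\end{lemma}

\begin{proof}
Give each cell of level less than $k$ the weight $0$ if it is empty,
$1+\kappa$ if it is good, and $1$ otherwise. By Lemma~\ref{lemma:porous}, the
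average weight of the children of any cell is at most~1.

Let $U$ be the union of the cells of level $k$ that meet $E$. These cells have
side at most $N$, so that $\abs U\leq36N^2$. For $z\in U$, let $f_j(z)$ be the
product of the weights of the cells of levels $j,\dotsc,k-1$ that contain $z$;
in particular, $f_k(z)=1$. Since $f_{j+1}$ is constant on each cell of level
$j+1$, the sum of $f_j$ over $U$ is at most that of $f_{j+1}$. Hence:
\[\sum_{z\in E}f_0(z)\leq\sum_{z\in U}f_0(z)\leq36N^2.\]
An element $z$ of $E$ lies in no empty cell. Therefore, if it is good at
$g(z)$ levels, we have $f_0(z)\geq(1+\kappa)^{g(z)}$. The average of $g$ over
$E$ is at least $k/4$, and we conclude by convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $x=\log(4N^2/\abs E)$, which is nonnegative. By \eqref{eq:parameters}, we
have $\log L\leq x+14$. As $\log(1+\kappa)\geq\kappa$, Lemma~\ref{lemma:decay}
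gives $\kappa k/4\leq x+\log9$, and thus $k+1\leq80000(x+14)$. It follows
that:
\[\log N\leq4(k+1)\log L\leq320000(x+14)^2,\]
so that $x\geq\sqrt{\log N}/566-14$. If $P+Q$ has $\eta N^2$ neighbours,
Lemma~\ref{lemma:core} now yields:
\[\eta\leq4\cdot2^{-x/4}\leq2^{11/2}\,2^{-\sqrt{\log N}/2264}.\]
This proves \eqref{eq:walks}. The bound \eqref{eq:upper} follows by
Lemma~\ref{lemma:reduction}.

We turn to \eqref{eq:lower}. Two horizontal bars show that $M(m,n)\geq n$, so
we may assume that $m\geq96=\sigma(1)$. Let $T$ be the largest integer with
$\sigma(T)\leq m$, and let $r$ be as in Proposition~\ref{proposition:design}.
As $\sigma(T+1)\leq6\sigma(T)$, we have $\sigma(T)\geq m/6$. Moreover,
$r^2\leq2T\leq2\log m$.

Take the design of Proposition~\ref{proposition:design}; its area and its
width $W$ are at most $m$. Let $v=\max(1,\lfloor n/(3m)\rfloor)$, which is at
least $n/(6m)$. We apply Lemma~\ref{lemma:repeat} with $A=\{0\}$ and
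$B=\{0,\dotsc,v-1\}$, taking for $I$ the origin and for $J$ the segment from
the origin to $(2W(v-1),0)$. The two resulting animals have areas at most $m$
and $(3v-2)m\leq n$. By extending $I$ and $J$ to the left, we make these areas
exactly $m$ and $n$. We obtain:
\[M(m,n)\geq\frac n{6m}\cdot\frac{(m/6)^2}{(r+2)^2\,2^{r+8}},\]
and \eqref{eq:lower} follows from $r\leq\sqrt{2\log m}$.
\end{proof}

\section{Asymptotic results for sums of curves}\label{section:curves}

Theorem~\ref{theorem:main} has a counterpart with no lattice. If $Z$ is a
compact subset of $\bR^2$, its \emph{$\varepsilon$-collar} is the set of
points whose distance to $Z$ is positive and at most $\varepsilon$. Let
$V(\varepsilon)$ be the supremum of the area of the $\varepsilon$-collar of
$X+Y$, over all plane curves $X$ and $Y$ of length at most~1.

\begin{corollary}\label{corollary:curves}
For $0<\varepsilon\leq1/2$, we have:
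\[\frac c{\log(1/\varepsilon)}\,2^{-\sqrt{2\log(1/\varepsilon)}}
\leq V(\varepsilon)\leq C\,2^{-c\sqrt{\log(1/\varepsilon)}}.\]
\end{corollary}

\begin{proof}
We first consider the points whose distance to $X+Y$ is in
$(\varepsilon/2,\varepsilon]$. Dilate the plane by the factor
$20/\varepsilon$, so that this interval becomes $(10,20]$. Sample each curve
at intervals of arc length~1, round the samples to nearest vertices, and join
consecutive vertices by shortest walks. After padding, this gives two walks of
a common size $N$, with $1/\varepsilon\leq N\leq C/\varepsilon$. Their ranges
$P$ and $Q$ are within Hausdorff distance~3 of the dilated curves.

Let $z$ be one of the points considered, and let $z'$ be a nearest vertex. The
distance from $z'$ to $P+Q$ is between 3 and 27. A shortest walk from $z'$ to
a nearest vertex of $P+Q$ therefore contains a neighbour of $P+Q$, within
distance 28 of $z$. Our points are thus covered by $M^*(N)$ discs of
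radius~28. By \eqref{eq:walks}, their area before dilation is at most
$C\,2^{-c\sqrt{\log(1/\varepsilon)}}$. We apply this to
$2^{-i}\varepsilon$ for all $i\geq0$ and sum, using the inequality
$\sqrt{y+i}\geq(\sqrt y+\sqrt i)/2$. This gives the upper bound.

For the lower bound, let $n=\lfloor1/\varepsilon\rfloor$, and let $P$ and $Q$
be animals that achieve $M(n,n)$. Going around spanning trees gives two curves
of length at most $2n$. Their sum is a union of unit squares and edges of the
lattice, whose set of vertices is $P+Q$. The open discs of radius $1/2$
centred at the neighbours of $P+Q$ are disjoint and lie in the 2-collar of
this sum. We dilate by $\varepsilon/2$ and use \eqref{eq:lower}.
\end{proof}

\section{Examples}\label{section:examples}

\subsection{Animals of a given total area}

The extremal problem is also posed in \cite{asinowski} when only the sum of
the two areas is prescribed.

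\begin{corollary}
The maximal number of compositions of two animals of total area $N$ is
$N^2\,2^{-\Theta(\sqrt{\log N})}$.
\end{corollary}

\begin{proof}
The lower bound is \eqref{eq:lower} with $m=\lfloor N/2\rfloor$. For the upper
bound, let $m$ be the smaller area. We use \eqref{introtrivial} if
$m\leq\sqrt N$, and \eqref{eq:upper} otherwise.
\end{proof}

\subsection{Triangular and honeycomb lattices}

Animals on the triangular and honeycomb lattices are known as
\emph{polyhexes} and \emph{polyiamonds}. Their compositions are defined as in
Section~\ref{intro}, using the translations that preserve the lattice.

\begin{corollary}
On the triangular lattice and on the honeycomb lattice, the maximal number of
compositions of two animals of area at most $n$ is
$n^2\,2^{-\Theta(\sqrt{\log n})}$.
\end{corollary}

\begin{proof}
The triangular lattice is obtained from the square lattice by adding edges,
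which preserves animals and their compositions. The square lattice is obtained
from the honeycomb lattice by contracting all the edges of one direction.
Taking preimages doubles the areas and preserves compositions. Both lower
bounds thus follow from \eqref{eq:lower}.

Conversely, draw either lattice in the regular way, with edges of length~1.
Given two animals of area at most $n$, let $X$ and $Y$ be curves of length at
most $2n$ going around spanning trees of them. If $z$ is a composition, the
trees $X$ and $Y+z$ have no common vertex and are joined by an edge, so the
distance between them is in $[1/2,1]$. This is also the distance from $z$ to
$X-Y$. The open discs of radius $1/2$ centred at the compositions are
therefore disjoint subsets of the 2-collar of $X-Y$. This collar has area at
most $4n^2V(1/n)$, and Corollary~\ref{corollary:curves} gives the upper bound.
\end{proof}

\end{document}
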